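\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\AWD}{\mathcal{AW}}
\newcommand{\bccpl}{\mathrm{Cpl}_{\mathrm{bc}}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of the Convergence of\\ Adapted Empirical Measures on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
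\maketitle

\begin{abstract}
Acciaio and Hou showed that the adapted empirical measures of an integrable $\R^d$-valued process in finite discrete time converge almost surely in adapted Wasserstein distance. We give a short, direct proof. The samples are generated from uniform random variables, and sorting these variables within each grid cell produces an explicit bi-causal coupling. Its cost tends to zero by the strong law of large numbers, McDiarmid's inequality and the density of Lipschitz functions in $L^1$. The proof does not pass through the compact case, and it treats uniform and non-uniform grids at once. We also show that the projection on the non-uniform grid has to be understood as non-anticipative, since the theorem fails otherwise.
\end{abstract}

\section{Introduction}\label{sec:introduction}
An estimate of the law of a stochastic process is useful for dynamic optimization only if it also reproduces the conditional laws of the process. The adapted Wasserstein distance measures errors in this stronger sense, and it controls the values of hedging and related problems; see \cite{BBBE20}. The ordinary empirical measure is in general not consistent for it \cite{PP16}, because the first coordinate of a sampled path typically identifies the whole path. Backhoff, Bartl, Beiglb\"ock and Wiesel \cite{BBBW22} restored consistency on $[0,1]^{dT}$ by rounding the samples to a grid. Acciaio and Hou \cite[Theorem~2.7]{AH24} extended this to every integrable law on $\R^{dT}$, for a uniform and for a non-uniform grid.

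The existing proof has several layers. In the compact case one first treats regular kernels, using dynamic programming, the Wasserstein rates of \cite{FG15} in each cell, and a deviation inequality. General kernels are then reached through Lusin's theorem. Finally, an unbounded law is compared with a compactly supported one, and so are their adapted empirical measures.

The main contribution of this paper is a proof by a single coupling. We write each sample as $X^{(n)}_t=f_t(X^{(n)}_{1:t-1},U^{(n)}_t)$, with independent uniform variables $U^{(n)}_t$. At time $t$, a fresh uniform variable $V_t$ moves the true process through $f_t$. The same $V_t$ moves the empirical process: among the samples that share its rounded past, it follows the one whose $U^{(n)}_t$ has relative rank $V_t$. Most samples lie in well populated cells, so the two processes receive almost the same noise. An approximation of $f_t$ in $L^1$ by a Lipschitz function then shows that they stay close. The law is never truncated or regularized, and no result from optimal transport is used, not even the triangle inequality for the adapted Wasserstein distance.

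The proof also clarifies the statement. The projection on the grid must not look into the future. This is implicit in the arguments of \cite{AH24}, but the definition of the non-uniform grid given there, read literally, lets the mesh at time $1$ depend on the whole path. Under that reading the theorem is false (Example~\ref{ex:leak}). We prove it for non-anticipative projections, and we check that this also covers every law for which the literal version holds (Remark~\ref{rem:wholepath}). The convergence rates of \cite{AH24} are separate results under further assumptions, and we do not revisit them.\\

\noindent{\bf Organization of the paper.}
The rest of this section discusses earlier work. Section~\ref{sec:results} contains the definitions and the theorem. Section~\ref{sec:preparation} sets up the uniform variables and proves one lemma about them. In Section~\ref{sec:as} we build the coupling and bound its cost.

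\subsection{Related literature.}
\subsubsection*{Consistency under adapted Wasserstein distance.}
The closest works are \cite{BBBW22} and \cite{AH24}, to which the theorem is due. From \cite{BBBW22} we keep the idea of conditioning on the cells occupied by the past and summing the errors over these cells. Smoothed empirical measures are studied by Pflug and Pichler \cite{PP16} and by Hou \cite{Hou24}, who bounds the adapted distance by a weighted total variation distance. Mirmominov and Wiesel \cite{MW25} consider mixing observations. They follow \cite{BBBW22} for continuous kernels and add Gaussian smoothing for general ones.

\subsubsection*{Common-noise couplings and partitioning estimates.}
Driving two processes by the same uniform variables is the principle of the Knothe--Rosenblatt coupling \cite{Kno57,Ros52}. Beiglb\"ock, Pammer and Posch \cite{BPP23} prove that its cost metrizes the adapted weak topology. They argue by forward induction in time, with Eder's modulus of continuity \cite{Ede19} in the role that Lipschitz approximation plays below. Our coupling is a variant that orders the samples by their hidden uniform variables instead of their values. This makes the statistical estimate one-dimensional and distribution-free, whatever $d$ is. We have not seen this device used for adapted empirical measures. The other ingredients are classical in nonparametric regression: approximation by regular functions to obtain universal consistency is used by Stone \cite{Sto77}, and bounded differences to obtain almost sure convergence by Devroye \cite{Dev91}; see also \cite{GKKW02}.

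\section{Settings and main results}\label{sec:results}
Fix $d\in\N$ and $T\geq2$. For a path $x=(x_1,\dots,x_T)\in\R^{dT}$ we write $x_{1:t}=(x_1,\dots,x_t)$ and $\|x_{1:t}\|=\sum_{s\leq t}\|x_s\|$, with the Euclidean norm on $\R^d$. A Borel probability measure $\mu\in\calP(\R^{dT})$ is \emph{integrable} if $\int\|x\|\,\mu(dx)<\infty$. Its kernel $\mu_{x_{1:t-1}}$ is the conditional law of $x_t$ given $x_{1:t-1}$. The path $x_{1:0}$ is empty, so for $t=1$ the kernel is the first marginal.

\begin{definition}[Adapted Wasserstein distance]
Let $X\sim\mu$ and $Y\sim\nu$. The law of $(X,Y)$ is \emph{bi-causal} if, for $t=1,\dots,T$, the conditional laws of $X_t$ and $Y_t$ given $(X_{1:t-1},Y_{1:t-1})$ are $\mu_{X_{1:t-1}}$ and $\nu_{Y_{1:t-1}}$ respectively. With $\bccpl(\mu,\nu)$ the set of such laws,
\[
\AWD(\mu,\nu)=\inf_{\pi\in\bccpl(\mu,\nu)}\int\|x-y\|\,\pi(dx,dy).
\]
\end{definition}

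\subsection{Adapted empirical measure}
Let $(X^{(n)})_{n\in\N}$ be independent with law $\mu$ under $\P$. To a projection $\varphi^N\colon\R^{dT}\to\R^{dT}$ we associate the measure
\[
\bar\mu^N=\frac1N\sum_{n=1}^N\delta_{\varphi^N(X^{(n)})}.
\]
For $u\in\R^d$ and $\ell>0$, let $[u]_\ell$ be the midpoint of a cube $\ell(z+[0,1]^d)$, $z\in\Z^d$, containing $u$. Ties are broken by any Borel rule. For a vector $w$ of any dimension, let $j(w)$ be the least integer $j\geq0$ with $\|w\|_\infty\leq2^j$. This is the index of the dyadic cubic ring containing $w$.

\begin{definition}[Adapted empirical measures]\label{def:grids}
Let $\Delta_N=N^{-1/(dT)}$ and $m=\lceil1/\Delta_N\rceil$. The \emph{uniform} and \emph{non-uniform adapted empirical measures} $\hat\mu^N$ and $\check\mu^N$ are those associated with
\[
\hat\varphi^N(x)_t=[x_t]_{1/m}
\qquad\text{and}\qquad
\check\varphi^N(x)_t=[x_t]_{2^{j-1}/m},\quad j=j(x_t).
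\]
\end{definition}

So the non-uniform grid of $\R^d$ is applied at each time, which is how it is used in the proof of \cite[Lemma~3.1]{AH24}. Everything below holds equally for the choice $j=j(x_{1:t})$. The wording of \cite[Definition~2.6]{AH24} corresponds instead to $j=j(x)$, the ring of the whole path. We denote the resulting measure by $\tilde\mu^N$. It need not converge.

\begin{example}\label{ex:leak}
Let $d=1$, $T=2$ and $\mu=\frac12\delta_{(a,a)}+\frac12\delta_{(a,a+1)}$, with $a\in(0,1)$ irrational so that no ties occur. The two atoms lie in the rings $0$ and $1$. With $j=j(x)$, their first coordinates are rounded to an odd multiple of $\frac1{4m}$ and an odd multiple of $\frac1{2m}$, which are different numbers. Hence $Y_2$ is a function of $Y_1$ when $Y\sim\tilde\mu^N$. Under a bi-causal coupling, $X_2$ is uniform on $\{a,a+1\}$ given $(X_1,Y_1)$. Therefore $\AWD(\mu,\tilde\mu^N)\geq\frac12$ for all $N$, almost surely.

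Taking $a=0$ shows in the same way that, on the uniform grid, ties at time $1$ must not be broken by looking at time $2$.
\end{example}

\subsection{Main results}
Only the following properties of the projections matter.

\begin{setting}\label{setting}
The maps $\varphi^N\colon\R^{dT}\to\R^{dT}$, $N\in\N$, are Borel with countable range, and:
\begin{enumerate}[(a)]
\item $\varphi^N(x)_t$ depends only on $x_{1:t}$, for $t=1,\dots,T$;
\item there are $\eta_N\to0$ such that $\|\varphi^N(x)-x\|\leq\eta_N(1+\|x\|)$ for $\mu$-a.e.\ $x$;
\item for each $R>0$, the set $\{\varphi^N(x)_{1:T-1}:x\in\R^{dT}\}$ has $o(N)$ points of norm at most $R$.
\end{enumerate}
\end{setting}

Both projections of Definition~\ref{def:grids} have these properties. Property (a) is clear. The mesh is at most $(1+\|x\|)/m$, which gives (b) with $\eta_N=T\sqrt d/m$. All values lie in $\frac1{4m}\Z^{dT}$, so the number of points in (c) is at most $(8mR+1)^{d(T-1)}=O(N^{1-1/T})$.

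\begin{theorem}[Almost sure convergence]\label{thm:as}
Let $\mu\in\calP(\R^{dT})$ be integrable. Under Setting~\ref{setting}, $\AWD(\mu,\bar\mu^N)\to0$ $\P$-a.s. In particular,
\[
\lim_{N\to\infty}\AWD(\mu,\hat\mu^N)=\lim_{N\to\infty}\AWD(\mu,\check\mu^N)=0\quad\P\text{-a.s.}
\]
\end{theorem}

The verification above shows that $\Delta_N$ may be any sequence with $\Delta_N\to0$ and $N\Delta_N^{d(T-1)}\to\infty$.

\section{Notations and preparatory lemma}\label{sec:preparation}
Besides the strong law of large numbers, we use three standard facts.
\begin{itemize}
\item \emph{Kernel representation} \cite[Lemma~3.22]{Kal02}. If $\kappa$ is a probability kernel from a measurable space $S$ to $\R^d$, there is a measurable $f\colon S\times[0,1]\to\R^d$ such that $f(s,U)\sim\kappa_s$ for all $s\in S$, where $U$ is uniform on $[0,1]$.
\item \emph{McDiarmid's inequality} \cite{McD89}. If $D$ is a measurable function of $N$ independent random variables, and altering any one of them changes $D$ by at most $1/N$, then $\P[D\geq\E[D]+s]\leq e^{-2Ns^2}$ for all $s>0$.
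\item \emph{Density.} Bounded Lipschitz functions are dense in $L^1(\rho;\R^d)$, for every Borel probability measure $\rho$ on a Euclidean space.
\end{itemize}

Let $f_t\colon\R^{d(t-1)}\times[0,1]\to\R^d$ represent the kernel $\mu_{x_{1:t-1}}$. Since $\bar\mu^N$ takes countably many values, $\AWD(\mu,\bar\mu^N)$ is a Borel function of the samples, and Theorem~\ref{thm:as} depends only on their joint law. We may therefore assume that
\begin{equation}\label{eq:samples}
X^{(n)}_t=f_t\big(X^{(n)}_{1:t-1},U^{(n)}_t\big),\qquad n\in\N,\ t=1,\dots,T,
\end{equation}
where the $U^{(n)}_t$ are independent and uniform on $(0,1)$.

Write $Y^{(n)}=\varphi^N(X^{(n)})$, suppressing $N$. Let $\calG^N_t$ be the partition of $\{1,\dots,N\}$ into blocks according to the value of the rounded past $Y^{(n)}_{1:t-1}$. In particular, $\calG^N_1$ has a single block. For $G\in\calG^N_t$ and $v\in(0,1)$, list the indices $n\in G$ by increasing $U^{(n)}_t$, breaking ties by index, and let $i_t(G,v)$ be the one in position $\lceil v|G|\rceil$. The rounding error and the sorting error are
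\[
r^N=\frac1N\sum_{n=1}^N\big\|X^{(n)}-Y^{(n)}\big\|,
\qquad
D^N_t=\sum_{G\in\calG^N_t}\frac{|G|}{N}\int_0^1\big|U_t^{(i_t(G,v))}-v\big|\,dv.
\]

\begin{lemma}\label{lem:errors}
Under the assumptions of Theorem~\ref{thm:as}, $\P$-a.s.\ we have $r^N\to0$ and $D^N_t\to0$ for $t=1,\dots,T$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} We bound $r^N$ and the number of blocks. Almost surely $\frac1N\sum_{n\leq N}\|X^{(n)}\|\to M:=\int\|x\|\,\mu(dx)$. By (b), it follows that $r^N\to0$, and hence $\frac1N\sum_{n\leq N}\|Y^{(n)}\|\to M$. By (c), for each $R>0$,
\[
|\calG^N_t|\leq|\calG^N_T|\leq o(N)+\big|\{n\leq N:\|Y^{(n)}\|>R\}\big|\leq o(N)+\frac1R\sum_{n=1}^N\|Y^{(n)}\|.
\]
Thus $\limsup_N|\calG^N_t|/N\leq M/R$ for all $R$, that is, $|\calG^N_t|/N\to0$ a.s.

\noindent\textbf{Step 2:} We bound $D^N_t$. Let $F_G(u)=\frac1{|G|}\sum_{n\in G}\one\{U^{(n)}_t\leq u\}$. Then $U_t^{(i_t(G,v))}\leq u$ if and only if $v\leq F_G(u)$. Integrating $|\one\{v\leq F_G(u)\}-\one\{v\leq u\}|$ over $(u,v)\in(0,1)^2$ in both orders therefore gives
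\[
D^N_t=\sum_{G\in\calG^N_t}\frac{|G|}{N}\int_0^1|F_G(u)-u|\,du.
\]
Condition on $\mathcal H=\sigma(X^{(n)}_{1:t-1}:n\in\N)$. By (a) this fixes $\calG^N_t$, while by \eqref{eq:samples} the variables $U^{(1)}_t,\dots,U^{(N)}_t$ remain independent and uniform. So $F_G(u)$ has conditional mean $u$ and conditional variance at most $1/|G|$. By Cauchy--Schwarz,
\[
\E[D^N_t\mid\mathcal H]\leq\frac1N\sum_{G\in\calG^N_t}\sqrt{|G|}\leq\sqrt{|\calG^N_t|/N}.
\]
Altering one $U^{(n)}_t$ changes only one $F_G$, by at most $1/|G|$, and so it changes $D^N_t$ by at most $1/N$. McDiarmid's inequality, applied conditionally on $\mathcal H$, yields
\[
\P\Big[D^N_t\geq\sqrt{|\calG^N_t|/N}+N^{-1/4}\Big]\leq e^{-2\sqrt N}.
\]
The Borel--Cantelli lemma and Step~1 give $D^N_t\to0$ a.s.
\end{proof}

\section{Almost sure convergence}\label{sec:as}
\begin{proof}[Proof of Theorem~\ref{thm:as}]
\textbf{Step 1:} We construct the coupling. Fix $N$ and a realization of all the $U^{(n)}_t$. Let $V_1,\dots,V_T$ be independent and uniform on $(0,1)$, defined on an auxiliary space with expectation $\E_V$. For $t=1,\dots,T$, set
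\[
X_t=f_t(X_{1:t-1},V_t),\qquad I_t=i_t(G_t,V_t),\qquad Y_t=Y^{(I_t)}_t,
\]
where $G_1=\{1,\dots,N\}$ and, for $t\geq2$, $G_t$ is the block of $\calG^N_t$ containing $I_{t-1}$. The indices $I_{t-1}$ and $I_t$ both lie in $G_t$, so by induction
\[
Y_{1:t}=Y^{(I_t)}_{1:t},\qquad G_t=\big\{n\leq N:Y^{(n)}_{1:t-1}=Y_{1:t-1}\big\}.
\]
Given $V_{1:t-1}$, the block $G_t$ is fixed and $I_t$ is uniform on it. This has two consequences.

First, the conditional laws of $X_t$ and $Y_t$ given $V_{1:t-1}$ are
\[
\mu_{X_{1:t-1}}\qquad\text{and}\qquad\frac1{|G_t|}\sum_{n\in G_t}\delta_{Y^{(n)}_t}=\bar\mu^N_{Y_{1:t-1}}.
\]
By the tower property, the same holds given $(X_{1:t-1},Y_{1:t-1})$. Hence the law of $(X,Y)$ belongs to $\bccpl(\mu,\bar\mu^N)$.

Second, by induction on $t$, $G_t$ equals a given $G\in\calG^N_t$ with probability $|G|/N$, and $I_t$ is uniform on $\{1,\dots,N\}$. Hence
\begin{equation}\label{eq:errors}
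\E_V\big|V_t-U^{(I_t)}_t\big|=D^N_t,\qquad\E_V\big\|X^{(I_t)}_{1:t}-Y_{1:t}\big\|\leq r^N.
\end{equation}

\noindent\textbf{Step 2:} We estimate the cost. Let $e^N_t=\E_V\|X_{1:t}-Y_{1:t}\|$, so that $e^N_0=0$ and $\AWD(\mu,\bar\mu^N)\leq e^N_T$. It suffices to show that $e^N_{t-1}\to0$ a.s.\ implies $e^N_t\to0$ a.s.

The pairs $Z^{(n)}=(X^{(n)}_{1:t-1},U^{(n)}_t)$, $n\in\N$, are i.i.d.\ under $\P$. Their law $\rho$ is also the law of $Z=(X_{1:t-1},V_t)$ on the auxiliary space, and $\int\|f_t\|\,d\rho=\int\|x_t\|\,\mu(dx)<\infty$. Given $\epsilon>0$, choose a Lipschitz function $g$, with constant $L$, such that $h=\|f_t-g\|$ satisfies $\int h\,d\rho\leq\epsilon$. This choice depends neither on $N$ nor on the samples. Since $X_t=f_t(Z)$ and $X^{(I_t)}_t=f_t(Z^{(I_t)})$,
\[
\big\|X_t-X^{(I_t)}_t\big\|\leq h(Z)+h(Z^{(I_t)})+L\Big(\big\|X_{1:t-1}-X^{(I_t)}_{1:t-1}\big\|+\big|V_t-U^{(I_t)}_t\big|\Big).
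\]
Apply $\E_V$, and use \eqref{eq:errors} and the uniformity of $I_t$, to obtain
\[
e^N_t\leq e^N_{t-1}+r^N+\epsilon+\frac1N\sum_{n=1}^Nh(Z^{(n)})+L\big(e^N_{t-1}+r^N+D^N_t\big).
\]
By the strong law of large numbers, the average converges a.s.\ to $\int h\,d\rho\leq\epsilon$. Lemma~\ref{lem:errors} and the induction hypothesis now give $\limsup_Ne^N_t\leq2\epsilon$ a.s. Letting $\epsilon\to0$ along a sequence completes the proof.
\end{proof}

The following remark is not needed for the theorem. It shows that nothing is lost by excluding the whole-path rule of Example~\ref{ex:leak}.

\begin{remark}\label{rem:wholepath}
Let $\mu$ be integrable. In the definition of $\tilde\mu^N$, break ties towards the origin in each real coordinate (upwards at $0$), so that every path stays in its ring. Then \emph{$\AWD(\mu,\tilde\mu^N)\to0$ a.s.\ if and only if $j(x)=k(x_1)$ $\mu$-a.s.\ for some Borel $k\colon\R^d\to\{0,1,\dots\}$.}

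If such a $k$ exists, rounding with mesh $2^{k(x_1)-1}/m$ satisfies Setting~\ref{setting} and a.s.\ produces $\tilde\mu^N$, so Theorem~\ref{thm:as} applies.

Conversely, let $K=[-2^i,2^i]^{dT}$ for an integer $i\geq0$. By the strong law, we can fix a realization with $\tilde\mu^N(K)\to\mu(K)$ and $\AWD(\mu,\tilde\mu^N)\to0$. Take $\pi^N\in\bccpl(\mu,\tilde\mu^N)$ with cost tending to $0$. As $K$ is closed, $\pi^N(x\notin K,\,y\in K)\to0$. Comparing the marginals gives $\pi^N(x\in K,\,y\notin K)\to0$ as well. Now $y_1$ determines whether $y\in K$, because every real coordinate of $4my$ is an odd multiple of $2^{j(y)}$. On the other hand, by bi-causality, the event $x\in K$ has probability $p(x_1)=\mu(K\mid x_1)$ given $(x_1,y_1)$. The sum of the two vanishing probabilities is therefore at least $\int\min\{p(x_1),1-p(x_1)\}\,\mu(dx)$, which forces $p(x_1)\in\{0,1\}$ $\mu$-a.s. As this holds for every $i$, the index $j(x)$ is $\mu$-a.s.\ a function of $x_1$.
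\end{remark}

\end{document}
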